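\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Betti numbers of intersections of three real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real quadrics, Betti number, spectral curve, oval, Petrovskii inequality}
\subjclass{Primary: 14P25. Secondary: 14M10, 14H50}

\begin{abstract}
We determine the asymptotic maximum of the $i$-th Betti number of a smooth intersection of three real quadrics in $\RP^N$, for odd $N$ and all $i \le (N-3)/2$ tending to infinity. It equals $\frac78N^2$ in the middle dimension and $\frac{7}{16}N^2$ below it. For even $N$ the answer is $\frac{7}{16}N^2$ up to $i\approx 3N/11$, and $\frac12N^2$ near the middle dimension.
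\end{abstract}

\maketitle

\section{Introduction}

Let $q_1,q_2,q_3$ be quadratic forms on $\R^{N+1}$, $N\ge 5$, and $V\subset \RP^N$ be the set of their common zeros. The intersection $V$ is called {\em regular} if the corresponding complex quadrics meet transversally; then $V$ is a closed manifold of dimension $N-3$. Denote by $B_i(N)$ the maximum of the Betti numbers $b_i(V)=\dim H_i(V;\Z/2\Z)$ over all regular intersections. By Poincar\'e duality it suffices to consider $i\le (N-3)/2$.

The problem of finding the maximum of an individual Betti number of real varieties of given degree goes back to A.~Harnack \cite{Har}, who solved it for plane curves. In higher dimensions even asymptotic answers are rare. One was found by E.~Brugall\'e \cite{Bru} for double planes; for surfaces in $\RP^3$ the constructions of \cite{Bih}, \cite{Bru} do not reach the classical upper bounds.

The homology of intersections of quadrics was studied in many works, see e.g. \cite{Agr}, \cite{AL}, \cite{Bar}, \cite{BK}. In particular, A.~Lerario estimated the individual Betti numbers for two quadrics \cite{L1}, and proved that the sum of Betti numbers for three quadrics is at most $N(N+1)$, see \cite{L2}. The closest to our subject is the work \cite{DIK} of A.~Degtyarev, I.~Itenberg and V.~Kharlamov. They translated the topology of $V$ into that of a plane curve of degree $N+1$, and deduced that $B_0(N)$ lies between $\frac14N^2+O(N)$ and $\frac38N^2+O(N)$; see \cite{Or} for further constructions of the relevant curves.

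We consider the higher Betti numbers. The results are summarized in Table \ref{tab}.

\begin{table}[ht]
\caption{Asymptotics of $B_i(N)$ when both $N$ and $i$ tend to infinity}
\label{tab}
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$N$ & \qquad Range of $i$ & $\lim B_i(N)/N^2$ \\
\hline
odd & $i<(N-3)/2$ & $7/16$ \\
odd & $i=(N-3)/2$ & $7/8$ \\
even & $i+2<3(N+1)/11$ & $7/16$ \\
even & $i=N/2-o(N)$ & $1/2$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}
\label{main}
There is a constant $C$ such that the following statements hold for all $N\ge5$ and $1\le i\le (N-3)/2$, with $\rho=i^{-1/2}+N^{-1/3}$.

1. In all cases $B_i(N)\ge \left(\frac{7}{16}-C\rho\right)N^2$.

2. If $N$ is odd and $i<(N-3)/2$, or $N$ is even and $i+2<3(N+1)/11$, then $B_i(N)\le \frac{7}{16}N^2+CN$.

3. If $N$ is odd and $i=(N-3)/2$, then
$$\left(\tfrac78-C\rho\right)N^2\le B_i(N)\le \tfrac78N^2+CN.$$

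4. If $N$ is even, then
$$\tfrac12N^2-CN(N-3-2i)\le B_i(N)\le \tfrac12N^2+CN .$$
\end{theorem}

\begin{remark} \rm
For odd $N$ the constants $7/16$ and $7/8$ are those given by the Smith--Thom inequality combined with the generalized Petrovskii inequality \cite{Kh} and Poincar\'e duality. Thus these classical bounds are asymptotically sharp however slowly $i$ tends to infinity. For even $N$ the manifold $V$ has odd dimension, its Euler characteristic gives no restriction, and the classical constant is $1/2$. It is sharp near the middle dimension by statement 4, and is not sharp for smaller $i$ by statement 2.

Theorem \ref{main} does not determine the asymptotics in two cases: when $i$ is fixed (in particular, for the number of components), and when $N$ is even and $i/N$ tends to a number in $[3/11,1/2)$.
\end{remark}

To obtain a large $b_i$ with $i$ much smaller than $N$, one needs a plane curve that has almost as many ovals of one parity as the Harnack and Petrovskii inequalities allow, all of them lying in a nest of almost maximal depth. Recall that an oval is {\em even} or {\em odd} according to the number of other ovals surrounding it, and a {\em nest of depth} $D$ is a chain of $D$ ovals, each of which surrounds the next one. For a curve of degree $d$ we have $D\le d/2$ by Bezout's theorem.

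\begin{theorem}
\label{curves}
There is a constant $C_0$ such that for any even numbers $h,m\ge4$ some nonsingular real plane curve of degree $d=hm$ has a nest of depth $d/2-h$ lying in the affine plane, and at least
$$\left(\tfrac{7}{16}-C_0h^{-1/2}\right)d^2$$
ovals of the same parity inside the innermost oval of this nest.
\end{theorem}

In \S \ref{nets} we reduce the problem to counting ovals, following \cite{DIK}. The upper bounds are proved in \S \ref{upper}, Theorem \ref{curves} in \S \ref{deep}, and the lower bounds in \S\S \ref{lower} and \ref{middle}. All homology groups have coefficients in $\Z/2\Z$, and a nonsingular curve is one with no complex singular points.

\section{Nets, index functions and ovals}
\label{nets}

\subsection{Known facts}
A {\em net of size} $d$ is a family
$$q(\xi)=xq_1+yq_2+zq_3, \qquad \xi=(x,y,z)\in\R^3,$$
of quadratic forms on $\R^d$. Its {\em spectral curve} is the plane projective curve $\det q(\xi)=0$ of degree $d$. Its {\em index function} assigns to a point $\xi$ of the unit sphere $S^2$ the negative index of inertia $\ind \xi$ of the form $q(\xi)$. Put
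$$\Omega_j=\{\xi\in S^2: \ind\xi\le j\}.$$

Nets with nonsingular spectral curves are dense among all nets, since the forms of corank at least two have codimension three. For such a net the intersection $V\subset\RP^N$, $N=d-1$, is regular. The real part of the spectral curve lifts to a collection of disjoint circles in $S^2$; we call the components of their complement {\em regions}. The index function is constant on each region and has the following properties:

\begin{itemize}
\item[(i1)] its values on two adjacent regions differ by $1$;
\item[(i2)] the sum of its values on two antipodal regions is $d$.
\end{itemize}

On a circle it takes the smaller of the two adjacent values. We will use two results of \cite{DIK}. The first one is based on the theorem of A.~Dixon \cite{Dix} on symmetric determinants (see also \cite{Vin}), and the second is a version of the spectral sequence of A.~Agrachev \cite{Agr}.

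\begin{proposition}[see \cite{DIK}, \S 3]
\label{real}
Let a nonsingular real plane curve of degree $d\ge4$, $d\not\equiv\pm1 \pmod 8$, have real points. Then, after an arbitrarily small perturbation of this curve, any given integer function on its regions satisfying {\rm (i1)} and {\rm (i2)} is the index function of a net with this spectral curve.
\end{proposition}

\begin{proposition}[see \cite{DIK}, \S 4]
\label{ss}
For a net of size $N+1$ with nonsingular spectral curve, there is a first quadrant spectral sequence with $E_2^{p,r}=H^p(\Omega_{N-r})$ converging to $H^{p+r}(\RP^N\setminus V)$.
\end{proposition}

For even $d$ the functions satisfying (i1) and (i2) are easy to describe. The region outside all ovals is its own antipode, so it has index $d/2$. For each oval we can choose the sign of the jump on one of its two lifts arbitrarily, and this determines the jump on the other lift.

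\subsection{Counting ovals}

\begin{definition} \rm
A {\em regular oval} of a real (possibly singular) plane curve is a connected component of its real part that consists of nonsingular points and bounds a disc in $\RP^2$. A regular oval has two lifts to $S^2$; the {\em outer side} of the oval or of its lift is the side that does not face this disc or its lift. For any net $q$, denote by $e_j(q)$ the number of lifts of regular ovals of its spectral curve which have index $j$ on the outer side.
\end{definition}

Regular ovals survive small perturbations of a net, together with the indices on their sides. Therefore a small perturbation cannot decrease $e_j$.

\begin{proposition}
\label{count}
If a net $q$ of size $N+1$ has a nonsingular spectral curve, then $|b_i(V)-e_{i+2}(q)|\le3$ for $0\le i\le N-3$.
\end{proposition}

\noindent
{\it Proof.} Put $j=i+2$. By duality,
$$H^{N-1-i}(\RP^N\setminus V)\simeq H_{i+1}(\RP^N,V).$$
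By the exact sequence of the pair, the dimension of this group differs from $b_i(V)$ by at most $1$. The terms of total degree $N-1-i$ in Proposition \ref{ss} are $H^0(\Omega_{j-1})$, $H^1(\Omega_j)$ and $H^2(\Omega_{j+1})$. All groups in the column $p=2$ have dimension at most $1$, and all non-trivial differentials end in this column. Hence
\begin{equation}
\label{est}
|b_i(V)-b_0(\Omega_{j-1})-b_1(\Omega_j)|\le2 .
\end{equation}

Consider the tree whose vertices are the regions and whose edges are the circles separating them. The vertices of index $j$ are pairwise non-adjacent. Removing them, we obtain a forest with
$$c=1+\sum_{\ind v=j}(\operatorname{val} v-1)$$
components, where $\operatorname{val} v$ is the valence of $v$. The number $\operatorname{val} v-1$ is equal to the number of lifted ovals having $v$ on the outer side. The only exception is the region outside all ovals of a curve of even degree, for which it is smaller by one. Thus $c$ equals $e_j(q)$ or $e_j(q)+1$.

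By (i1), on each component of the forest the index is either everywhere less than $j$ or everywhere greater than $j$. So $c=b_0(\Omega_{j-1})+b_0(S^2\setminus\Omega_j)$. By Alexander duality, $b_0(\Omega_{j-1})+b_1(\Omega_j)$ equals $c$ or $c-1$, and therefore differs from $e_j(q)$ by at most $1$. It remains to use (\ref{est}). \hfill $\Box$
\medskip

A small perturbation does not change the topology of a regular intersection. Consequently,
\begin{equation}
\label{red}
\left|B_i(N)-\max_q e_{i+2}(q)\right|\le3,
\end{equation}
where the maximum can be taken either over all nets of size $N+1$ or only over those with nonsingular spectral curves.

\section{Upper bounds}
\label{upper}

In this section $q$ is a net of size $d=N+1$ with nonsingular spectral curve, and $j=i+2$.

For a nonsingular curve of degree $2k$, the numbers $p$ and $n$ of even and odd ovals satisfy the Harnack and Petrovskii inequalities \cite{Har}, \cite{Pet}:
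$$p+n\le(2k-1)(k-1)+1, \qquad |p-n|\le\tfrac32k(k-1)+1 .$$
In particular,
\begin{equation}
\label{hp}
\max(p,n)\le \tfrac{7}{16}(2k)^2 .
\end{equation}
Two ovals of such a curve have the same parity if and only if the form defining the curve has the same sign on their outer sides.

\subsection{Odd $N$}
The outer indices of the two lifts of an oval add up to $d$. So an oval contributes at most $1$ to $e_j(q)$ if $j\ne d/2$, and at most $2$ if $j=d/2$. If it does contribute, then $\det q$ has sign $(-1)^j$ on its outer side. Since $d$ is even, (\ref{hp}) gives $e_j(q)\le\frac{7}{16}d^2$ for $j\ne d/2$, and $e_j(q)\le\frac78d^2$ for $j=d/2$. By (\ref{red}), this proves the upper bounds of Theorem \ref{main} for odd $N$.

\subsection{Even $N$}
Now $j\ne d/2$, and Harnack's inequality gives $e_j(q)\le(d-1)(d-2)/2$. This is the upper bound of statement 4. The sign of $\det q$ is no longer defined on $\RP^2$, but for small $j$ this can be repaired by multiplying by a cubic form.

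\begin{lemma}
\label{cubic}
Let $U_j\subset S^2$ be the union of all regions of index $j$. If $11j<3d$, then there is a non-zero cubic form $\lambda$ on $\R^3$ which is non-negative on $U_j$.
\end{lemma}

\noindent
{\it Proof.} It suffices to show that the convex hull of the symmetric tensors $\xi^{\otimes3}$, $\xi\in U_j$, does not contain $0$. Suppose that it does, and choose a relation
\begin{equation}
\label{rel}
\sum_{a=1}^M w_a\,\xi_a^{\otimes3}=0, \qquad w_a>0,\quad \xi_a\in U_j,
\end{equation}
with the least possible $M\ge1$. Let $L\subset\R^3$ be the linear span of the points $\xi_a$, and $r=\dim L$. For $r=1,2,3$ the space $\operatorname{Sym}^3L$ has dimension $1,4,10$ respectively, so by Carath\'eodory's theorem $M$ does not exceed $2,5,11$ respectively. In all three cases $Mj<rd$.

For each $a$ choose a subspace $P_a\subset\R^d$ of codimension $j$ on which $q(\xi_a)$ is positive definite. The space of linear maps $v:L\to\R^d$ has dimension $rd$, so it contains a non-zero map with $v(\xi_a)\in P_a$ for all $a$. The value of the form $q(\xi)$ on the vector $v(\xi)$ is a cubic form in $\xi\in L$. It is non-negative at all points $\xi_a$. It is positive at one of them at least, because these points span $L$. This contradicts (\ref{rel}). \hfill $\Box$
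\medskip

Assume that $11j<3d$ and take $\lambda$ from the lemma. The spectral curve is irreducible of degree $d>3$, so at most $3d$ of its ovals meet the cubic $\lambda=0$. Any other oval contributing to $e_j(q)$ is a regular oval of the curve $\lambda\det q=0$. On its lift adjacent to $U_j$ we have $\lambda>0$, so the form $\lambda\det q$ of even degree $d+3$ has sign $(-1)^j$ on the outer side of this oval. Perturbing this form to a nonsingular one and applying (\ref{hp}), we get
$$e_j(q)\le\tfrac{7}{16}(d+3)^2+3d .$$
This completes the proof of all upper bounds in Theorem \ref{main}. \hfill $\Box$

\section{Curves with a deep nest}
\label{deep}

We start from the following result.

\begin{proposition}[see \cite{Bru}, \S 3]
\label{brug}
For every $k$ there is a nonsingular real plane curve of degree $2k$ with $\frac74k^2+O(k^{3/2})$ even ovals.
\end{proposition}

Take such a curve of degree $h-2$ and discard the ovals meeting the line at infinity. We obtain a polynomial $f(u,v)$ of degree at most $h-2$ and a collection of
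\begin{equation}
\label{nu}
\nu\ge\left(\tfrac{7}{16}-C_0h^{-1/2}\right)h^2
\end{equation}
regular ovals in $\R^2$, on whose outer sides $f$ is positive.

We will pull these ovals back by a polynomial map of degree $m$ which has $m^2$ real preimages of the origin, all of them inside a deep nest. Pull-backs by such maps are a standard way of constructing curves, see e.g. \cite{GN}; the use of an oval oscillating about a conic goes back to D.~Hilbert \cite{Hil}.
\medskip

\noindent
{\it Proof of Theorem \ref{curves}.} We choose five positive numbers $\varepsilon,\delta,\gamma,\eta,t$ in this order, each sufficiently small with respect to the previous ones.

{\it Step 1.} Put
$$P(x,y)=\prod_{s=1}^{m/2}(x^2+y^2-s^2)+\varepsilon\operatorname{Re}\bigl(x+\sqrt{-1}\,y\bigr)^m .$$
The curve $P=0$ has regular ovals $O_1,\dots,O_{m/2}$ close to the circles of radii $1,\dots,m/2$. The restriction of $P$ to the unit circle is $\varepsilon\cos m\theta$, so $O_1$ crosses this circle transversally at $2m$ points. Put
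$$Q(x,y)=\prod_{s=1}^{m/2}(x^2+y^2-1-s\delta).$$
Each of the $m/2$ circles of the curve $Q=0$ also crosses $O_1$ transversally at $2m$ points. Thus we have $m^2$ points of $O_1$ at which the map $(P,Q):\R^2\to\R^2$ vanishes and is a local diffeomorphism. Both polynomials $P,Q$ have degree $m$, and $Q$ is positive on $O_2,\dots,O_{m/2}$.

{\it Step 2.} Put
$$H(u,v)=\prod_{l=1}^{h}(u-l\gamma v).$$
For $s\ge2$ the function $P/Q$ is smooth and has no critical points in a thin annulus around $O_s$, and its zero set in this annulus is $O_s$. Its levels $\gamma,2\gamma,\dots,h\gamma$ in the annulus are therefore $h$ disjoint circles parallel to $O_s$. So the curve $H(P,Q)=0$ has a nest of regular ovals of depth
$$h(m/2-1)=d/2-h,$$
and the innermost of them surrounds $O_1$.

{\it Step 3.} Consider the form
$$\Phi(u,v,w)=w^hf(u/w,v/w)+\eta H(u,v)$$
of degree $h$. The polynomial $\Phi(u,v,1)=f+\eta H$ still has $\nu$ regular ovals in $\R^2$, on whose outer sides it is positive. Since $\deg f<h$, we have $\Phi(u,v,0)=\eta H(u,v)$.

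{\it Step 4.} Put $F=\Phi(P,Q,t)$; this is a polynomial of degree at most $hm$. As $t\to0$ it tends to $\eta H(P,Q)$, so the nest of Step 2 persists. Near each of the $m^2$ points of Step 1 the functions $P,Q$ are local coordinates, and
$$F=t^h\,\Phi(P/t,Q/t,1).$$
Hence for small $t$ a small neighborhood of each of these points contains $\nu$ regular ovals of the curve $F=0$, on whose outer sides $F$ is positive. All these $\nu m^2$ ovals lie inside the nest.

Finally, homogenize $F$ to a form of degree $d=hm$ and perturb it to a nonsingular one. As $d$ is even, the $\nu m^2$ ovals have the same parity, and (\ref{nu}) gives the required estimate. \hfill $\Box$

\section{Lower bounds in statements 1 and 3}
\label{lower}

We can assume that $i\ge4$ and $N\ge64$, since otherwise the bounds are vacuous for large $C$. Let $h$ be the largest even number not exceeding $\min(i,N^{2/3})$, and $m$ be the largest even number with $hm\le N$. Then $h,m\ge4$ and
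$$N+1=hm+e, \qquad 1\le e\le2h .$$
For $j=i+2$ we have
\begin{equation}
\label{range}
h\le j-2, \qquad j\le(N+1)/2\le hm/2+h\le hm-h .
\end{equation}

Take the curve of degree $hm$ from Theorem \ref{curves}, its nest lying in the chart $z\ne0$. Call the ovals of the same parity provided by this theorem {\em marked}. Let $O$ be the innermost oval of the nest, and $\Delta$ be the lift of the disc bounded by $O$ to the hemisphere $z>0$. Denote by $D$ the number of ovals surrounding $O$, including $O$ itself, so that $D\ge hm/2-h$.

Let us choose a function on the regions satisfying (i1) and (i2). A shortest way from the region outside all ovals into $\Delta$ crosses $D$ lifted ovals, and the signs of the jumps on them are at our disposal. So the value $j_0$ immediately inside the boundary of $\Delta$ can be any integer with
\begin{equation}
\label{j0}
h\le j_0\le hm-h, \qquad j_0\equiv hm/2+D \pmod 2 .
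\end{equation}
On the regions inside $\Delta$ let the function alternate between $j_0$ and $j_0+1$, and choose the jumps on the remaining ovals arbitrarily. Since the marked ovals have the same parity, their lifts to $\Delta$ all get the same outer value $j_0+\kappa$, where $\kappa\in\{0,1\}$ does not depend on $j_0$. By (\ref{range}), we can choose $\kappa'\in\{0,1\}$ so that $j_0=j-\kappa-\kappa'$ satisfies (\ref{j0}).

By Proposition \ref{real}, this function is the index function of a net $q'$ of size $hm$. Put
$$q=q'\oplus\operatorname{diag}\bigl((-1)^{\kappa'}z,z,\dots,z\bigr),$$
where the second summand has size $e$. This net has size $N+1$. The marked ovals do not meet the line $z=0$, so they are regular ovals of its spectral curve, and their lifts to $\Delta$ have outer index $j$. Thus
$$e_j(q)\ge\left(\tfrac{7}{16}-C_0h^{-1/2}\right)(hm)^2 .$$
If $i=(N-3)/2$, then the antipodal lifts have outer index $N+1-j=j$ too, and we get twice this estimate.

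We have $N\ge hm\ge N(1-2N^{-1/3})$ and $h^{-1/2}\le2\rho$. By (\ref{red}), this proves statement 1 and the lower bound in statement 3 of Theorem \ref{main}. \hfill $\Box$

\section{Even $N$: the neighborhood of the middle dimension}
\label{middle}

It remains to prove the lower bound in statement 4. For a curve of odd degree the outer indices of the two lifts of an oval have different parities. We use this to make almost all ovals of a Harnack curve contribute to the same Betti number.

It is convenient to replace the index by the signature, which equals $d-2\ind$ for a nondegenerate form on $\R^d$. We need a net of size $N+1$ with many lifted ovals of outer signature
$$\sigma=N+1-2(i+2)=N-3-2i .$$
This is a positive odd number; write $\sigma=2r+1$. We can assume that $N\ge3\sigma+20$, since otherwise the bound is vacuous for large $C$. Let $n$ be the largest number such that $n\equiv3\pmod 8$ and $n+6r\le N+1$. Then $n\ge N-3\sigma-3$.

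Take the Harnack curve of degree $n$ in the form
$$f(x,y)=\sum_{a,b\ge0,\ a+b\le n}(-1)^{ab}\,t^{a^2+ab+b^2}x^ay^b, \qquad 0<t\ll1 .$$
Its topology is given by Viro's patchworking theorem (see e.g. \cite{IV}), applied to the triangulation by the lines on which $a$, $b$ or $a+b$ is an integer. In the quadrant where $x$ and $y$ have signs $(-1)^\alpha$ and $(-1)^\beta$, the term with exponent $(a,b)$ has sign
$$(-1)^{\alpha\beta}(-1)^{(a+\beta)(b+\alpha)} .$$
Every interior lattice point $(a,b)$ determines the quadrant in which $a+\beta$ and $b+\alpha$ are both odd. In this quadrant its six neighbors have sign $(-1)^{\alpha\beta}$ and the point itself has the opposite sign, so it gives an oval. We obtain $(n-1)(n-2)/2$ {\em marked} ovals lying in the four open triangles $T_1,\dots,T_4$ into which the coordinate lines divide $\RP^2$. The sign of $f$ on the outer side of a marked oval depends only on the triangle containing it.

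Let $F$ be the homogenization of $f$. Since $n$ is odd, exactly one of the two lifts of $T_s$ to $S^2$ is such that $F$ is positive on the outer sides of the marked ovals in it. Denote this lift by $T_s^+$. The function $(n-\operat{}\,\mathrm{sign}\,F)/2$ satisfies (i1) and (i2). By Proposition \ref{real}, it is the index function of a net $q'$ of size $n$, after a small perturbation of the curve. The lifts of the marked ovals to $T_1^+,\dots,T_4^+$ have outer signature $1$ with respect to $q'$.

For small $c>0$ the sextic
$$x^2y^2z^2=c\,(x^2+y^2+z^2)^3$$
has four regular ovals, one in each triangle, and all marked ovals lie inside them. Perturb it to a nonsingular sextic. By Proposition \ref{real}, there is a net $q''$ of size $6$ having index $2$, and hence signature $2$, inside the lifts of these four ovals to $T_1^+,\dots,T_4^+$.

Let $q$ be the direct sum of $q'$, of $r$ copies of $q''$, and of $(N+1-n-6r)/2$ copies of $\operatorname{diag}(z,-z)$. The marked ovals are regular ovals of its spectral curve, and their lifts to the triangles $T_s^+$ have outer signature $1+2r=\sigma$. By (\ref{red}),
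$$B_i(N)\ge\tfrac12(n-1)(n-2)-3\ge\tfrac12(N-3\sigma-5)^2-3\ge\tfrac12N^2-CN\sigma .$$
Theorem \ref{main} is completely proved. \hfill $\Box$

\begin{problem} \rm
Find the asymptotics of $B_i(N)/N^2$ for even $N$ as $i/N$ tends to a number between $3/11$ and $1/2$. In particular, where does it begin to exceed $7/16$?
\end{problem}

\end{document}
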